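\documentclass[11pt]{amsart}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}{Question}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\TTmax}{\mathbb{T}_{\max}}
\newcommand{\TTpm}{\mathbb{T}_{\pm}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\Def}[1]{\textbf{#1}}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\tconv}{tconv}
\DeclareMathOperator{\hull}{hull}
\DeclareMathOperator{\lead}{lead}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\Sol}{Sol}
\newcommand{\convTO}{\conv_{\mathrm{TO}}}
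\newcommand{\convTC}{\conv_{\mathrm{TC}}}

\title{Signed Tropical Carath\'eodory with Matroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Loho and Sanyal proved a tropical Colorful Carath\'eodory Theorem in which a
matroid replaces the colors, and they asked whether it extends to signed
tropical numbers. We show that it does, under a weaker hypothesis and for both
notions of signed tropical convexity. The rank required in dimension $d$ is
$d+1$ for TO-convexity and $2^d$ for TC-convexity, and our bounds are best
possible. In particular, the Carath\'eodory number of TC-convexity is $2^d$.
Along the way we obtain a common strengthening of the theorems of
Kalai--Meshulam and Holmsen in $\RR^d$.

We end with an extension to polymatroids and a counterexample for convex
geometries.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

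The Colorful Carath\'eodory Theorem of B\'ar\'any~\cite{Barany} says that if
each of $d+1$ finite sets in $\RR^d$ has the origin in its convex hull, then
so does some transversal of these sets. It is enough to assume this for the
union of any two of the sets~\cite{Arocha,HPT}. Transversals are the bases of
a partition matroid, and two generalizations to arbitrary matroids are known.
Throughout, $d\ge1$ and $M$ is a matroid on a finite set $E$ with rank function
$\rho$ and closure operator $\cl$; see~\cite{Oxley} for terminology.

\begin{theorem}[{\cite[Cor.~1.4]{KM}, \cite[Thm.~1.2]{Holmsen}}]\label{thm:KMH}
Let $\rho(E)\ge d+1$ and $V:E\to\RR^d$. Assume one of the following.
\begin{enumerate}
\item[(a)] $0\in\conv(V(S))$ whenever $\rho(S)=\rho(E)$ and
$\rho(E\setminus S)\le d$.
\item[(b)] $0\in\conv(V(S))$ whenever $\rho(E\setminus S)\le d-1$.
\end{enumerate}
Then there is a basis $B_0$ with $0\in\conv(V(B_0))$.
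\end{theorem}

Part (a) is due to Kalai and Meshulam. Part (b) is due to Holmsen, who proved
it for oriented matroids. Neither hypothesis implies the other. For later
extensions in other directions, see Kim and Lew~\cite{KimLew} and
Blagojevi\'c, Karasev, and Zsigri~\cite{BKZ}.

Over the max-plus semiring $\TTmax=\RR\cup\{-\infty\}$, with its tropical
convex hull $\tconv$, B\'ar\'any's theorem was established by Gaubert and
Meunier~\cite{GM}. Loho and Sanyal extended it to matroids.

\begin{theorem}[{\cite[Thms.~1.3 and~2.11]{LohoSanyal}}]\label{thm:LS}
Let $\rho(E)\ge d+1$ and $V:E\to\TTmax^d$. Assume one of the following.
\begin{enumerate}
\item[(a)] $0\in\tconv(V(B\cup C))$ for every basis $B$ and cocircuit $C$.
\item[(b)] $0\in\tconv(V(C\cup D))$ for all distinct cocircuits $C,D$.
\end{enumerate}
Then there is a basis $B_0$ with $0\in\tconv(V(B_0))$.
\end{theorem}

Part (a) is their main theorem, where the rank assumption is implicit. The
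space $\TTmax^d$ is only the nonnegative orthant of the signed tropical space
$\TTpm^d$, and \cite[Question~5]{LohoSanyal} asks whether both parts extend to
all of $\TTpm^d$. There are two natural convex hulls in that space. The
\Def{TO-convex hull} $\convTO$ of Loho and V\'egh~\cite{LohoVegh} is cut out by
open tropical halfspaces, and the \Def{TC-convex hull} $\convTC$ of Loho and
Skomra~\cite{LohoSkomra} is cut out by closed ones. We recall the definitions
in Section~\ref{sec:signed}. Our main result answers the question for both.

\begin{theorem}\label{thm:main}
Let $(\hull,N)$ be either $(\convTO,\,d+1)$ or $(\convTC,\,2^d)$. Let $M$ be a
matroid of rank at least $N$, let $V:E\to\TTpm^d$, and let $p\in\TTpm^d$.
Assume that
\begin{equation}\label{eq:hyp}
p\in\hull(V(S))\quad\text{for all $S\subseteq E$ with }\ \rho(S)=\rho(E)
\ \text{ and }\ \rho(E\setminus S)\le N-2 .
\end{equation}
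Then there is a basis $B_0$ with $p\in\hull(V(B_0))$.
\end{theorem}

For both hulls and every $d$, the rank $N$ cannot be lowered to $N-1$, and for
$N\ge3$ the bound $N-2$ cannot be lowered to $N-3$
(Proposition~\ref{prop:sharp}).

On $\TTmax^d$ the TO-convex hull is $\tconv$. A set $S$ as
in~\eqref{eq:hyp} contains a basis. It also contains two distinct cocircuits,
since $E\setminus S$ lies in two distinct hyperplanes of $M$. Hence
Theorem~\ref{thm:main} implies both parts of Theorem~\ref{thm:LS}. It is
strictly stronger even without signs (Example~\ref{ex:strict}).

The TC-case is of interest already without a matroid. Loho and
Skomra~\cite{LohoSkomra} bounded the Carath\'eodory number of TC-convexity by
$d2^d+1$. Taking $2^d$ equal color classes in Theorem~\ref{thm:main} shows that
the lower bound given by the vertices of a cube (Example~\ref{ex:minimal}) is
the true value.

\begin{corollary}\label{cor:cara}
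If $X\subset\TTpm^d$ is finite and $p\in\convTC(X)$, then $p\in\convTC(X')$
for some $X'\subseteq X$ with $|X'|\le2^d$. The bound $2^d$ is best possible.
\end{corollary}

The TO-case rests on a result in ordinary convexity. It contains both parts of
Theorem~\ref{thm:KMH}, and it allows polytopes in place of points.

\begin{theorem}\label{thm:classical}
Let $\rho(E)\ge d+1$. For $e\in E$ let $P_e\subset\RR^d$ be a nonempty
polytope, and put $P(S):=\conv\bigcup_{e\in S}P_e$. Assume that $0\in P(S)$
for all $S\subseteq E$ with $\rho(S)=\rho(E)$ and $\rho(E\setminus S)\le d-1$.
Then there is a basis $B_0$ with $0\in P(B_0)$.
\end{theorem}

For $d+1$ color classes of points in general position, this follows from a
theorem of Meunier and Deza~\cite[Thm.~1.4]{MeunierDeza}.

Section~\ref{sec:signed} contains the definitions and the extremal examples.
In Section~\ref{sec:TO}, we prove Theorem~\ref{thm:classical} and deduce the
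TO-case by lifting points to boxes. In Section~\ref{sec:TC}, we prove the
TC-case by reducing it to a statement about Boolean clauses.
Section~\ref{sec:end} answers two further questions of~\cite{LohoSanyal}, on
polymatroids and on the Radon number, and lists what remains open.

\section{Signed tropical convexity}\label{sec:signed}

\subsection{Two convex hulls}

The set $\TTpm$ consists of $-\infty$ and the symbols $a$ and $\ominus a$ for
$a\in\RR$. From now on we identify it with $\RR$ via
\[
a\mapsto e^a,\qquad \ominus a\mapsto -e^a,\qquad -\infty\mapsto0 .
\]
Then $\TTmax$ becomes $\RR_{\ge0}$ and tropical multiplication becomes
ordinary multiplication. For vectors $b,x$ we write $bx$ for the entrywise
product, $|x|$ for the entrywise absolute value, and
$\|x\|:=\max_i|x_i|$. We also write $[d]:=\{1,\dots,d\}$.

For a real vector $w$, let $\lead(w)$ be the largest among its entries of
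maximal absolute value. Thus $\lead(w)=\|w\|$ if some entry equals $\|w\|$,
and $\lead(w)=-\|w\|$ otherwise. The function $\lead$ is upper semicontinuous.
Comparing $\|w\|$ with $\|w'\|$ shows that the concatenation $(w,w')$ satisfies
\begin{equation}\label{eq:concat}
\lead(w,w')\ge0\quad\Longleftrightarrow\quad\lead(w)+\lead(w')\ge0 .
\end{equation}
The signed tropical sum of the entries of $w$ is the interval
\[
\mathcal U(w):=[-\lead(-w),\ \lead(w)] .
\]
It is a single number unless both $\|w\|$ and $-\|w\|$ occur in $w$.

Let $X\subset\TTpm^d$ be finite and nonempty. Following~\cite{LohoVegh}, we
have $p\in\convTO(X)$ if there is $\lambda\in[0,1]^X$ with
$\max_x\lambda_x=1$ such that
\[
p_i\in\mathcal U\bigl((\lambda_xx_i)_{x\in X}\bigr)\quad\text{for all }i\in[d].
\]
For $X\subset\TTmax^d$ this is the definition of $\tconv(X)$.

A \Def{closed tropical halfspace} is a set $\{x:\lead(a,bx)\ge0\}$ with
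$a\in\RR$ and $b\in\RR^d\setminus\{0\}$. By the Minkowski--Weyl theorem
of~\cite{LohoSkomra}, $\convTC(X)$ is the intersection of all closed tropical
halfspaces containing $X$, and the reader may take this as the definition.
By~\eqref{eq:concat} the halfspace equals $\{x:\lead(bx)\ge-a\}$. Hence
\begin{equation}\label{eq:sep}
p\notin\convTC(X)\quad\Longleftrightarrow\quad
\exists\, b\neq0:\ \lead(bx)>\lead(bp)\ \text{ for all }x\in X .
\end{equation}

\subsection{Extremal examples}

For each of the two hulls there are a point $p$ and an $N$-element set $X$
such that $p$ lies in the hull of $X$ but not in that of any proper subset.

\begin{example}\label{ex:minimal}
For $\convTO$, let $X$ consist of $0$ and twice the standard unit vectors, and
let $p=(1,\dots,1)$. The coordinates of $p$ force the coefficient
$\frac12$ on each nonzero point of $X$, and then $0$ must have coefficient $1$.

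For $\convTC$, let $X=\{-1,1\}^d$ and $p=0$, as in~\cite{LohoSkomra}. For every
$b$ some $x\in X$ has $bx\le0$, so $p\in\convTC(X)$ by~\eqref{eq:sep}. For each
$x\in X$, the vector $b=-x$ separates $p$ from $X\setminus x$.
\end{example}

\begin{proposition}\label{prop:sharp}
For both hulls, Theorem~\ref{thm:main} fails for a matroid of rank $N-1$. If
$N\ge3$, then for every rank $r\ge N$ it fails when $N-2$ is replaced by $N-3$
in~\eqref{eq:hyp}.
\end{proposition}

\begin{proof}
Let $p$ and $X$ be as in Example~\ref{ex:minimal}. We use partition matroids.
For the first claim, take $N-1$ copies of $X$ as color classes. Every $S$ with
$\rho(E\setminus S)\le N-2$ contains one of them. For the second claim, fix
$x\in X$ and take $N-2$ copies of $X$ and $r-N+2$ copies of $\{x\}$. Every $S$
with $\rho(E\setminus S)\le N-3$ contains a copy of $X$. In both cases a basis
uses at most $N-1$ distinct points, so its hull misses $p$.
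\end{proof}

\begin{example}\label{ex:strict}
Let $X=\{x_1,x_2,x_3\}\subset\TTmax^2$ and $p$ be as in the first part of
Example~\ref{ex:minimal}. Take the color classes $C_1=\{x_1\}$ and
$C_2=C_3=\{x_2,x_3\}$. A set $S$ as in~\eqref{eq:hyp} meets every class and
contains two of them, so $V(S)=X$ and Theorem~\ref{thm:main} applies.
Hypothesis (a) of Theorem~\ref{thm:LS} fails for the cocircuit $C_1$ and the
basis $(x_1,x_2,x_2)$, and hypothesis (b) fails for $C_2\cup C_3$. With the
vertices of a triangle around the origin, the same example separates
Theorem~\ref{thm:classical} from Theorem~\ref{thm:KMH}.
\end{example}

\section{Matroids and TO-convexity}\label{sec:TO}

\subsection{A common strengthening in $\RR^d$}

We start from a nearest basis, as B\'ar\'any does~\cite{Barany}. To gain one
more unit of rank, we use Holmsen's observation~\cite{Holmsen} that fixing one
element lowers the dimension of the relevant nerve by one. The cycle in the
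next lemma plays the role of the octahedron in~\cite{MeunierDeza}. Homology is
reduced and has coefficients in $\ZZ_2$.

\begin{lemma}\label{lem:cycle}
Let $T$ be a basis of a matroid of rank $d$ whose remaining elements form a
spanning set $Q$. Then the complex of independent sets has a $(d-1)$-cycle
containing the simplex $T$.
\end{lemma}

\begin{proof}
Order the ground set so that $Q$ precedes $T$. The lexicographic order of the
bases is a shelling~\cite[Sect.~7.3]{Bjorner}, and $T$ comes last. Hence the
complex $\Gamma$ generated by the other bases is shellable of dimension $d-1$,
and $\tilde H_{d-2}(\Gamma)=0$. Since $Q$ spans, each $T\setminus t$ extends to
a basis by an element of $Q$. So $\partial T$ is a cycle of $\Gamma$, and
$\partial T=\partial\gamma$ for a chain $\gamma$ of $\Gamma$. Then $T+\gamma$
is the desired cycle.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:classical}]
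Suppose that $0\notin P(B)$ for all bases $B$. Choose $B$ such that the
Euclidean distance $\delta>0$ from the origin to $P(B)$ is minimal, and let
$z\in P(B)$ be the nearest point. Then $P(I)$ has distance at least $\delta$
from the origin for every nonempty independent set $I$. Put
\[
S:=\{e\in E:\langle z,v\rangle\ge\delta^2\text{ for all }v\in P_e\},
\qquad Q:=E\setminus S .
\]
We have $B\subseteq S$ and $0\notin P(S)$, so the hypothesis gives
$\rho(Q)\ge d$.

The point $z$ lies in a face of $P(B)$ of dimension at most $d-1$. By
Carath\'eodory's theorem, $z\in P(T)$ for some $T\subseteq B$ with $|T|\le d$.
For $q\in Q$, the polytope $P(T\cup q)$ contains $z$ and a point $v$ with
$\langle z,v\rangle<\delta^2$. Its distance from the origin is therefore less
than $\delta$, and $T\cup q$ is dependent. Thus $Q\subseteq\cl(T)$. It follows
that $|T|=d$ and that $Q$ spans $\cl(T)$.

Since $\rho(E)\ge d+1$, we can pick $e\in B\setminus T$. Fix $v_0\in P_e$ and
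note that $v_0\ne0$. For $f\in T\cup Q$ let
\[
C_f:=\{u\in\RR^d:\ \langle u,v_0\rangle=1\ \text{ and }\
\langle u,v\rangle\ge\delta\|u\|_2\ \text{ for all }v\in P_e\cup P_f\}.
\]
These are compact convex sets in a hyperplane of $\RR^d$. Hence their nerve $L$
has $\tilde H_{d-1}(L)=0$ by the nerve theorem; see~\cite{Wegner}.

A nonempty set $\sigma\subseteq T\cup Q$ is a face of $L$ if and only if
$P(\sigma\cup e)$ has distance at least $\delta$ from the origin. One direction
is the Cauchy--Schwarz inequality. For the other, take for $u$ a positive
multiple of the nearest point of $P(\sigma\cup e)$.

Since $e\notin\cl(T)$, adding $e$ to an independent subset of $T\cup Q$ keeps
it independent. So every such subset is a face of $L$. By
Lemma~\ref{lem:cycle}, applied to $M$ restricted to $T\cup Q$, the complex $L$
has a $(d-1)$-cycle containing $T$. But $T\cup q\notin L$ for all $q\in Q$, so
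$T$ is a maximal face and this cycle is not a boundary. This contradicts
$\tilde H_{d-1}(L)=0$.
\end{proof}

\subsection{Lifting points to boxes}

Loho and V\'egh~\cite[Thm.~3.14]{LohoVegh} showed that $\convTO(X)$ is the
union of the tropicalized convex hulls of all lifts of $X$ to Puiseux series.
The right lift depends on $X$, whereas we must treat all subsets of $E$ at
once. We therefore replace each point by a whole box of real lifts. Let
$n:=|E|$. For an odd positive integer $k$, write $x^k$ for the entrywise power
and put
\[
R_k(x):=\prod_{i=1}^d\bigl\{\gamma x_i^k:\ \tfrac1{2n}\le\gamma\le2n\bigr\}.
\]

\begin{lemma}\label{lem:boxes}
Let $X\subset\TTpm^d$ with $1\le|X|\le n$. For all sufficiently large odd $k$,
\[
p\in\convTO(X)\quad\Longleftrightarrow\quad p^k\in\conv\bigcup_{x\in X}R_k(x).
\]
\end{lemma}

\begin{proof}
Let $\lambda$ certify $p\in\convTO(X)$, and put
$\Lambda:=\sum_x\lambda_x^k\in[1,n]$. The convex combination
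$\sum_x(\lambda_x^k/\Lambda)R_k(x)$ is a box. Its $i$-th side is the interval
of all numbers
\[
\frac1\Lambda\sum_{x\in X}\gamma_x(\lambda_xx_i)^k,
\qquad\tfrac1{2n}\le\gamma_x\le2n .
\]
Let $\omega:=\max_x|\lambda_xx_i|$. Setting all $\gamma_x=\frac1{2n}$ gives a
number in $[-\omega^k,\omega^k]$. If $\lambda_xx_i=\omega$ for some $x$, then
raising this one $\gamma_x$ to $2n$ gives a number that is at least
$(2n-\frac12)\omega^k/n\ge\omega^k$. Symmetrically, if $-\omega$ occurs, we
obtain a number that is at most $-\omega^k$. So the interval contains the
$k$-th power of every element of $\mathcal U((\lambda_xx_i)_x)$, and in
particular $p_i^k$. This proves one implication for every odd $k$.

Conversely, suppose that the right-hand side holds for infinitely many $k$.
For these $k$ we can write
\[
p_i^k=\sum_{x\in X}\mu_x\gamma_{x,i}\,x_i^k\qquad\text{for all }i\in[d],
\]
with convex coefficients $\mu_x$ and with $\gamma_{x,i}\in[\frac1{2n},2n]$, all
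depending on $k$. Along a subsequence $\mu_x^{1/k}\to\lambda_x$ for all $x$, and
$\max_x\lambda_x=1$. The $k$-th root of the summand indexed by $x$ tends to
$\lambda_xx_i$. Hence $|p_i|\le\omega:=\max_x|\lambda_xx_i|$. If $\omega>0$
and all $\lambda_xx_i$ of absolute value $\omega$ have the same sign, then the
other summands are exponentially smaller, and $p_i$ equals $\omega$ with that
sign. In every case $p_i\in\mathcal U((\lambda_xx_i)_x)$, so
$p\in\convTO(X)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} for $\convTO$]
Choose $k$ so large that Lemma~\ref{lem:boxes} holds for $X=V(S)$ for all
nonempty $S\subseteq E$. Apply Theorem~\ref{thm:classical} to the boxes
$P_e:=R_k(V(e))-p^k$.
\end{proof}

\begin{remark}
Lemma~\ref{lem:boxes} shows that the support complex
$\{S:p\notin\convTO(V(S))\}$ is the nerve of the convex cones
$\{u:\langle u,v\rangle>0\text{ for all }v\in P_e\}$ in $\RR^d$. In particular
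it is $d$-Leray, so topological methods do apply in tropical convexity. This is
consistent with~\cite[Prop.~2.12]{LohoSanyal}, which realizes any complex with
$m$ facets in $\TTmax^{m-1}$, since such a complex is always $(m-1)$-Leray.
\end{remark}

\section{Matroids and TC-convexity}\label{sec:TC}

Here the argument is combinatorial. We order the separating vectors and choose
a basis whose best separating vector is as bad as possible, in the spirit
of~\cite{Wegner,KM}. The main task is to show that a best separating vector is
determined by $2^d-1$ constraints, one of which may be prescribed.

\subsection{Homogeneous inequalities}

We first remove $p$ and the strict inequality from~\eqref{eq:sep}. For a finite
set $U$ of vectors in $\RR^d$ without zero entries, let
\[
\Sol(U):=\{b\in\RR^d:\lead(bu)\ge0\text{ for all }u\in U\}.
\]
This set is closed and invariant under positive scaling.

\begin{lemma}\label{lem:homog}
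Given $V$ and $p$, there are finite nonempty sets $U_e$ of vectors without zero
entries, for $e\in E$, with the following property. For every nonempty
$S\subseteq E$, the set $U_S:=\bigcup_{e\in S}U_e$ satisfies
\[
p\notin\convTC(V(S))\quad\Longleftrightarrow\quad\Sol(U_S)\ne\{0\}.
\]
\end{lemma}

\begin{proof}
Let $\delta>0$ be small, let $x=V(e)$, and let $p'=p+\delta s$ with
$s\in\{\pm1\}^d$. Then $p_i'\ne0$ and $|p_i'|\ne|x_i|$ for all $i$. Let $u_i$ be
whichever of $x_i$ and $-p_i'$ has the larger absolute value. Let $U_e$ consist
of the vectors $u$ obtained in this way from all $s$. We have
$\lead(bu)=\lead(bx,-bp')$, so~\eqref{eq:concat} gives
\begin{equation}\label{eq:u}
\lead(bu)\ge0\quad\Longleftrightarrow\quad\lead(bx)\ge-\lead(-bp').
\end{equation}

Suppose that $b$ separates $p$ from $V(S)$ as in~\eqref{eq:sep}. For small
$\delta$, upper semicontinuity gives $\lead(bx)>\lead(bp')\ge-\lead(-bp')$ for
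all $x\in V(S)$ and all $s$. Hence $b\in\Sol(U_S)$. As there are finitely many
$S$, one $\delta$ works for all of them.

Conversely, let $0\ne b\in\Sol(U_S)$. Choose $s$ with $bs\ge0$, so that
$b_ip_i'>b_ip_i$ whenever $b_i\ne0$. Let $\omega:=\|bp\|$. If
$\lead(bp)=\omega$, then $bp'$ has an entry above $\omega$ and none below
$-\omega$. If $\lead(bp)=-\omega<0$, then all entries of $bp'$ exceed
$-\omega$. In both cases, every entry of $bp'$ of maximal absolute value exceeds
$\lead(bp)$. That is, $-\lead(-bp')>\lead(bp)$. By~\eqref{eq:u}, the vector $b$
satisfies~\eqref{eq:sep} for $X=V(S)$.
\end{proof}

Following~\cite{LohoSkomra}, the \Def{left sum} $b\lhd b'$ has $i$-th entry
$b_i$ if $|b_i|\ge|b_i'|$, and $b_i'$ otherwise. The set $\Sol(U)$ is closed
under left sums. Indeed, let $w=bu$ and $w'=b'u$ satisfy $\lead(w)\ge0$ and
$\lead(w')\ge0$. Then $(b\lhd b')u=w\lhd w'$. If $\|w\|\ge\|w'\|$, an entry of
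$w$ equal to $\|w\|$ survives in $w\lhd w'$. Otherwise an entry of $w'$ equal to
$\|w'\|$ survives.

\subsection{Lean sets of clauses}

A \Def{sign vector} is an element of $\{-1,0,1\}^d$, and a \Def{clause} is a
nonzero sign vector. We say that a sign vector \Def{meets} a set
$J\subseteq[d]$ if its support does. We identify $\{\pm1\}^J$ with the set of
sign vectors with support exactly $J$.

A sign vector $t$ \Def{violates} a clause $c$ if $tc\le0$ and $tc\ne0$, that
is, if $\lead(tc)<0$. Note that
\begin{equation}\label{eq:comp}
\text{if $t\lhd t'$ violates $c$, then $t$ violates $c$, or else $tc=0$ and
$t'$ violates $c$.}
\end{equation}
A set of clauses is \Def{lean on $J$} if every nonzero sign vector with support
in $J$ violates one of its members. The term comes from the theory of
satisfiability, where a sign vector violating no clause is called an autarky.
Property~\eqref{eq:absorb} below is the known fact that minimally unsatisfiable
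formulas are lean; see~\cite{Kullmann}.

\begin{lemma}\label{lem:lean}
Let $\cC$ be lean on $J$, and let $c_0\in\cC$ meet $J$. Then some
$F\subseteq\cC$ with $c_0\in F$ and $|F|\le2^{|J|}$ is lean on $J$.
\end{lemma}

\begin{proof}
We use induction on $|J|$. Call a set of clauses a \emph{cover} if every
$t\in\{\pm1\}^J$ violates one of its members. Let $F_1\subseteq\cC$ be an
inclusion-minimal cover, and put $J_1:=J\cap\bigcup_{c\in F_1}\supp(c)$, which
is nonempty. By minimality, each $c\in F_1$ has a vector $t^c\in\{\pm1\}^J$ that
violates $c$ and no other member of $F_1$. These vectors have distinct
restrictions to $J_1$, so $|F_1|\le2^{|J_1|}$. We claim that
\begin{equation}\label{eq:absorb}
\text{every sign vector $t$ with support in $J$ that meets $J_1$ violates a
member of $F_1$.}
\end{equation}
Choose $c\in F_1$ with $tc\ne0$. The vector $t\lhd t^c\in\{\pm1\}^J$ violates
some $c'\in F_1$. If $t$ does not violate $c'$, then~\eqref{eq:comp} shows that
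$tc'=0$ and that $t^c$ violates $c'$. The latter forces $c'=c$, contradicting
the former. This proves~\eqref{eq:absorb}.

Put $J_2:=J\setminus J_1$. If $c_0$ does not meet $J_2$, we modify $F_1$ so that
it contains $c_0$, keeping~\eqref{eq:absorb} and the bound on $|F_1|$. If
$|F_1|<2^{|J_1|}$, we simply add $c_0$. Otherwise each member of $F_1$ is
violated by exactly one vector of $\{\pm1\}^{J_1}$, so its support contains
$J_1$. One of these vectors violates $c_0$, and we replace the corresponding
member by $c_0$. The result is a cover. A single clause is never a cover, so a
minimal subcover contains a clause other than $c_0$. It therefore defines the
same set $J_1$, and~\eqref{eq:absorb} still holds.

If $J_2=\emptyset$, take $F=F_1$. Otherwise $\cC$ is lean on $J_2$. By
induction, some $F_2\subseteq\cC$ with $|F_2|\le2^{|J_2|}$ is lean on $J_2$, and
we may require $c_0\in F_2$ if $c_0$ meets $J_2$. Then $F:=F_1\cup F_2$ contains
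$c_0$, is lean on $J$, and has at most $2^{|J_1|}+2^{|J_2|}\le2^{|J|}$ elements.
\end{proof}

For a set $G$ of clauses, let $K(G)$ be the set of all $s\in\{\pm1\}^d$ that
violate a member of $G$. We write $K(c)$ for $K(\{c\})$.

\begin{lemma}\label{lem:certificate}
Let $J\subsetneq[d]$. Let $\cC$ be lean on $J$ with $K(\cC)\ne\{\pm1\}^d$, and
let $c_0\in\cC$. Then there is $G\subseteq\cC$ with $c_0\in G$ and
$|G|\le2^d-1$ that is lean on $J$ and satisfies $K(G)=K(\cC)$.
\end{lemma}

\begin{proof}
It suffices to find $G\ni c_0$ that is lean on $J$ and satisfies
$|G|\le|K(G)|$. We can then add clauses one at a time, each enlarging $K(G)$,
until $K(G)=K(\cC)$. At that point $|G|\le|K(\cC)|\le2^d-1$. For $J=\emptyset$
we take $G=\{c_0\}$. So let $j:=|J|\ge1$.

Suppose that $c_0$ meets $J$, and let $F\ni c_0$ be given by
Lemma~\ref{lem:lean}. Every $t\in\{\pm1\}^J$ violates some $c\in F$, and it
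extends to a vector in $\{\pm1\}^d$ that still violates $c$. Hence
$|K(F)|\ge2^j\ge|F|$, and we take $G=F$.

Now suppose that $c_0$ does not meet $J$, so that $|K(c_0)|\ge2^j$. If some
$c_1\in\cC$ meets $J$ and has $K(c_1)\not\subseteq K(c_0)$, apply
Lemma~\ref{lem:lean} to obtain $F\ni c_1$. Then $G:=F\cup c_0$ satisfies
$|G|\le2^j+1\le|K(G)|$.

In the remaining case we construct the final set directly. Here $K(\cC)$ is the
union of the sets $K(c)$ over the clauses $c\in\cC$ not meeting $J$. Each such
$K(c)$ is a union of fibers of the projection
$\{\pm1\}^d\to\{\pm1\}^{[d]\setminus J}$, and $K(\cC)$ consists of at most
$2^{d-j}-1$ fibers. Starting from $c_0$, we can thus select at most $2^{d-j}-1$
clauses whose sets $K(c)$ have union $K(\cC)$. We add any set $F$ given by
Lemma~\ref{lem:lean}. Since $1\le j\le d-1$, the total is at most
$2^{d-j}-1+2^j\le2^d-1$.
\end{proof}

\subsection{The worst basis}

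Define a total order $\prec$ on $\RR^d$ by comparing the vectors
\[
(|b_1|,\dots,|b_d|,\ b_1,\dots,b_d)
\]
lexicographically. If $\Sol(U)\ne\{0\}$, let $\phi(U)$ be the $\prec$-largest
$b\in\Sol(U)$ with $\|b\|=1$. It exists by compactness. If $U'\subseteq U$,
then $\phi(U')\succeq\phi(U)$.

\begin{proposition}\label{prop:LP}
Let $\Sol(U)\ne\{0\}$ and $u_0\in U$. Then there is $U'\subseteq U$ with
$u_0\in U'$ and $|U'|\le2^d-1$ such that $\phi(U')=\phi(U)$.
\end{proposition}

\begin{proof}
Let $b:=\phi(U)$ and $y:=|b|$. We have $\|bu\|>0$ for all $u\in U$. So a zero
entry of $b$ could be replaced by a small positive number without leaving
$\Sol(U)$, contradicting maximality. Hence all $y_i$ are positive. Let
$J:=\{i:y_i<1\}$, a proper subset of $[d]$.

To $u\in U$ we assign the clause $c(u)$ with $c(u)_i=\sgn u_i$ if
$y_i|u_i|=\|yu\|$, and $c(u)_i=0$ otherwise. For $s\in\{\pm1\}^d$ we have
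$\lead(syu)\ge0$ if and only if $s$ does not violate $c(u)$.

For a sign vector $t$ and small $\varepsilon>0$, let $b^t$ arise from $b$ by
replacing $b_i$ with $(1+\varepsilon)t_iy_i$ for all $i\in\supp(t)$. If
$t\,c(u)\ne0$, the entries of $b^tu$ of maximal absolute value are those indexed
by the support of $t\,c(u)$. If $t\,c(u)=0$, they are the same as for $bu$.
Therefore, for $u\in U$,
\begin{equation}\label{eq:raise}
\lead(b^tu)\ge0\quad\Longleftrightarrow\quad t\text{ does not violate }c(u).
\end{equation}
If $t\ne0$ has support in $J$, then $\|b^t\|=1$ and $b^t\succ b$, so
$b^t\notin\Sol(U)$. Thus $\cC:=\{c(u):u\in U\}$ is lean on $J$. Moreover,
$\sgn b\notin K(\cC)$. Let $G\ni c(u_0)$ be given by
Lemma~\ref{lem:certificate}, and let $U'\ni u_0$ contain one vector of $U$ for
each clause of $G$. We show that $b':=\phi(U')$ equals $b$.

Suppose that $\kappa:=\max_i|b_i'|/y_i>1$. Let $t_i:=\sgn b_i'$ if $i$ attains
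this maximum, and $t_i:=0$ otherwise. Then $t\neq0$, and its support lies in $J$
because $\|b'\|=1$. For small $\varepsilon$,
\[
b^t=b\lhd\tfrac{1+\varepsilon}{\kappa}\,b'\ \in\ \Sol(U').
\]
By~\eqref{eq:raise}, $t$ violates no member of $G$. This is impossible, as $G$
is lean on $J$.

Hence $|b'|\le y$, and $b'\succeq b$ forces $|b'|=y$. Now $b'\in\Sol(U')$ means
that $\sgn b'\notin K(G)=K(\cC)$. So $b'\in\Sol(U)$, and $b'=b$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} for $\convTC$]
Suppose that $p\notin\convTC(V(B))$ for all bases $B$. By
Lemma~\ref{lem:homog}, $\phi(U_B)$ is defined for every basis. Choose $B$ such
that $b:=\phi(U_B)$ is $\prec$-smallest, and put
\[
S:=\{e\in E:b\in\Sol(U_e)\},\qquad Q:=E\setminus S .
\]
Then $B\subseteq S$, and $p\notin\convTC(V(S))$ by Lemma~\ref{lem:homog}. We
show that $\rho(Q)\le2^d-2$, which contradicts~\eqref{eq:hyp}.

For $e\in B$, apply Proposition~\ref{prop:LP} to $U_B$ and some $u_0\in U_e$.
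This yields $T_e\subseteq B$ with $e\in T_e$, $|T_e|\le2^d-1$, and
$\phi(U_{T_e})=b$. Suppose that $T_e\cup q$ is independent for some $q\in Q$,
and extend it to a basis $B'$. Then $\phi(U_{B'})\preceq b$, and equality is
excluded because $b\notin\Sol(U_q)$. This contradicts the choice of $B$. Hence
$Q\subseteq\cl(T_e)$ for every $e\in B$.

Fix $e\in B$. Since $|B|\ge2^d$, there is $f\in B\setminus T_e$. The set
$T_e\cup T_f$ is independent, and $f\in T_f\setminus T_e$. By submodularity,
\[
\rho(Q)\le\rho\bigl(\cl(T_e)\cap\cl(T_f)\bigr)\le|T_e|+|T_f|-|T_e\cup T_f|
=|T_e\cap T_f|\le2^d-2 .\qedhere
\]
\end{proof}

\section{Afterthoughts and questions}\label{sec:end}

\subsection{Polymatroids}

A \Def{polymatroid} is a monotone submodular function $f:2^E\to\ZZ_{\ge0}$ with
$f(\emptyset)=0$. Question~1 of~\cite{LohoSanyal} asks for polymatroid versions
of Theorems~\ref{thm:KMH}(a) and~\ref{thm:LS}(a). They follow from the matroid
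case by a construction of Helgason~\cite{Helgason}.

\begin{corollary}
Let $(\hull,N)$ be as in Theorem~\ref{thm:main}, or let it be $(\conv,d+1)$ in
$\RR^d$. Let $f$ be a polymatroid with $f(E)\ge N$. Assume that
$p\in\hull(V(S))$ whenever $f(S)=f(E)$ and $f(E\setminus S)\le N-2$. Then there
is $T\subseteq E$ with $p\in\hull(V(T))$ and $f(A)\ge|A|$ for all
$A\subseteq T$.
\end{corollary}

\begin{proof}
Let $E':=E\times[f(E)]$, with projection $\pi:E'\to E$. Call $I\subseteq E'$
independent if $|I'|\le f(\pi(I'))$ for all $I'\subseteq I$. This defines a
matroid whose rank function satisfies $\rho(\pi^{-1}(A))=f(A)$ for all
$A\subseteq E$; see~\cite{Helgason} and~\cite[Sect.~11.1]{Oxley}. If $S'$ is
spanning and $\rho(E'\setminus S')\le N-2$, then $S:=\pi(S')$ satisfies
$f(S)=f(E)$ and $f(E\setminus S)\le N-2$. So Theorem~\ref{thm:main}
or~\ref{thm:classical} applies to $V\circ\pi$ and gives a basis $B_0$. Take
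$T:=\pi(B_0)$.
\end{proof}

\subsection{Convex geometries}

A \Def{convex geometry} is a finite set $E$ with a hull operator $\tau$ such
that no distinct $x,y\notin\tau(A)$ satisfy both $x\in\tau(A\cup y)$ and
$y\in\tau(A\cup x)$. Its \Def{Radon number} is the least $r$ such that every
$r$-element set splits into two parts with intersecting hulls. In
Theorem~\ref{thm:main}, the required rank is the Carath\'eodory number. Loho and
Sanyal~\cite[Sect.~4.2]{LohoSanyal} showed that this number does not suffice in
general convex geometries, and they asked whether the Radon number does. In
fact, no function of the two numbers suffices.

\begin{proposition}
For every $n\ge2$ there is a convex geometry with Carath\'eodory number at most
$3$ and Radon number at most $7$ that has the following property. Some element
$p$ lies in the hull of each of $n$ color classes, but not in the hull of any
transversal.
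\end{proposition}

\begin{proof}
Let $X$ be the vertex set of a lattice polygon with $2n$ vertices, and split it
into pairs $C_1,\dots,C_n$. Put $L:=\conv(X)\cap\ZZ^2$ and $E:=L\sqcup\{p\}$.
Let $\tau(A)$ consist of $\conv(A\cap L)\cap L$, together with $p$ if $A$
contains $p$ or some $C_i$. Since $\tau(A)\cap X=A\cap X$, this is a hull
operator. The axiom above is inherited from the plane if $x,y\in L$. It holds if
$p\in\{x,y\}$ because $\tau(A\cup p)=\tau(A)\cup p$. The Carath\'eodory number
is at most $3$ by construction. Any seven elements include six lattice points,
and these split into two parts whose convex hulls share a lattice
point~\cite{Onn}. Finally, $p\in\tau(C_i)$ for all $i$, while no transversal
contains a whole class.
\end{proof}

\subsection{Oriented matroids and partly signed points}

Theorem~\ref{thm:KMH}(b) holds for oriented matroids. Our proof of
Theorem~\ref{thm:classical} uses Euclidean distance, so it leaves the following
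open.

\begin{question}
Does Theorem~\ref{thm:classical} hold for oriented matroids of rank $d$, with
``$S$ contains a positive circuit'' in place of $0\in P(S)$?
\end{question}

The value $2^d$ is optimal for TC-convexity in all of $\TTpm^d$, while $d+1$
suffices in the nonnegative orthant. We have not determined the values in
between.

\begin{question}
If $p$ and $V(E)$ lie in $\TTpm^m\times\TTmax^{d-m}$, does
Theorem~\ref{thm:main} hold for $\convTC$ with $N=2^m+d-m$?
\end{question}

\end{document}
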